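\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar\partial}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\divi}{\operatorname{div}}

\title{An explicit nontrivial $ABC$-Massey product on a blow-up of $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Placini, Stelzig and Zoller found a blow-up of $\CP^3$ in points and lines on which three divisor classes have a nontrivial $ABC$-Massey product, and they expressed its value through a cross ratio. We give a short proof of this theorem, including the formula. A linear projection provides an explicit smooth defining system, and the integral of the resulting form over a fibre of the projection is a logarithm times an intersection number. Neither currents nor the cohomology ring of the blow-up are needed. The same argument gives an example with five blow-ups instead of six.
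\end{abstract}
\maketitle

\section{Introduction}

Ordinary Massey products vanish on compact K\"ahler manifolds, since these are formal \cite{DGMS}. On a complex manifold one can also form Massey products with $i\del\delbar$ in the role of $d$. These $ABC$-Massey products, due to Angella and Tomassini \cite{AT}, have their inputs in Bott-Chern cohomology and their output in Aeppli cohomology,
\[
H_{BC}=\frac{\ker\del\cap\ker\delbar}{\im\del\delbar},\qquad H_A=\frac{\ker\del\delbar}{\im\del+\im\delbar}.
\]
They obstruct strong formality, the analogue of formality in pluripotential homotopy theory \cite{MS}, \cite{Ste}. Placini, Stelzig and Zoller discovered that the K\"ahler condition does not force them to vanish.

\begin{thmintro}[\cite{PSZ}]\label{thm:curves}
Every compact Riemann surface of genus at least two carries a nontrivial $ABC$-Massey product.
\end{thmintro}

Their main result is a simply connected projective example.

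\begin{thmintro}[\cite{PSZ}]\label{thm:CP3}
Some threefold obtained from $\CP^3$ by finitely many blow-ups in points and lines carries a nontrivial $ABC$-Massey product of three divisor classes.
\end{thmintro}

More precisely, they show that the integral of the product over a certain difference of surfaces $A_1-A_2$ is $\frac1\pi\log|\chi|$, where $\chi$ is the cross ratio of four collinear points. The purpose of this note is to give a simpler proof of that formula (Theorem \ref{thm:main}), and hence of Theorem \ref{thm:CP3}. We work with the same threefold and the same classes, so the applications drawn in \cite{PSZ} follow as they do there.

The idea is to use the pencil of planes spanned by $A_1$ and $A_2$. It is given by a rational function $g$, and the Massey product turns out to be represented by the smooth form
\[
\tfrac1\pi\log|g|\;\alpha\wedge\varepsilon,
\]
where $\alpha$ and $\varepsilon$ are Chern forms of two divisors. Since $g$ is constant on $A_i$, the logarithm comes out of the integral over $A_i$, and an intersection number remains. Both this number and the vanishing on the indeterminacy are read off from curves on $A_i$, which is a plane blown up in two points.

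For completeness we include the short proof of Theorem \ref{thm:curves}, for which we claim no novelty.

\subsection*{Related work}
The threefold, the three classes, the cycle $A_1-A_2$ and the use of Chern forms supported near their divisors are all taken from \cite[Section 4]{PSZ}. The proof given there starts from a primitive which is a current, namely the logarithm of the modulus of a rational function on an exceptional divisor. This current is corrected with the Lelong-Poincar\'e formula and exchanged for a smooth form by comparing the cohomologies of forms and currents. The result is identified using Bott-Chern cohomology with compact supports, and the indeterminacy is computed from the $7\times7$ multiplication table of $H^{1,1}$. Our function $g$ extends their rational function to the whole threefold, and Lemmas \ref{lem:value} and \ref{lem:intersections} replace all of these steps.

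Mart\'in-Merch\'an and Stelzig \cite{MMS} later expressed a class of $ABC$-Massey products through holomorphic linking numbers and obtained Calabi-Yau examples. Their formula applies in particular to certain blow-ups of threefolds along four curves. It rests on Green currents and their regularity, and it covers situations that we do not consider. Magalh\~aes \cite{Mag} uses the examples of \cite{PSZ} to obstruct mixed Hodge formality. Computing Massey products by controlling supports is a classical technique in topology, cf.\ \cite{Massey}. Removing the indeterminacy by pairing with a fourth class is attributed in \cite{PSZ} to Taylor \cite{Taylor}.

\section{Preliminaries and notation}

All forms are smooth, and we omit wedge signs. On a compact K\"ahler manifold $X$ the natural maps $H_{BC}(X)\to H_{dR}(X)\to H_A(X)$ are isomorphisms by the $\del\delbar$-Lemma \cite{DGMS}. We write $H(X)$ for all three spaces.

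\subsection{Divisors and Chern forms}\label{sec:chern}
Let $D$ be a divisor on $X$ with support $|D|$, and let $s$ be a meromorphic section of $\Oh(D)$ with divisor $D$. The Chern form of a Hermitian metric on $\Oh(D)$ is the closed $(1,1)$-form given by
\begin{equation}\label{eq:chern}
-\tfrac i\pi\del\delbar\log\|t\|
\end{equation}
on the domain of any nowhere vanishing holomorphic section $t$. It represents the fundamental class $[D]$, see \cite[Ch.~1, \S1]{GH}. Given an open set $V\supset|D|$, a partition of unity yields a metric with $\|s\|=1$ outside a compact subset of $V$. Its Chern form has support in $V$, and we say that it is \emph{localized in $V$}.

\subsection{Blow-ups}
Suppose we blow up a point or a smooth connected curve $Z$ in a threefold containing a smooth surface $S$. We use three standard facts, each visible in the usual charts, cf.\ \cite[Ch.~4, \S6]{GH}.
\begin{enumerate}
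\item[(B1)] If $Z$ is a point of $S$, or a curve meeting $S$ transversally in one point, then the strict transform of $S$ is the blow-up of $S$ in that point. The exceptional divisor restricts to the exceptional curve.
\item[(B2)] If $Z$ is a curve in $S$, then the strict transform of $S$ maps isomorphically to $S$. The exceptional divisor restricts to $Z$.
\item[(B3)] If $Z\subset S$ and a smooth curve meets $S$ only in one point of $Z$, transversally, then the strict transforms of that curve and of $S$ are disjoint.
\end{enumerate}

\subsection{Massey products}
We follow the sign conventions of \cite{PSZ}.

\begin{definition}[\cite{AT}]
A \emph{defining system} consists of $\del$- and $\delbar$-closed forms $\alpha,\beta,\gamma$ and forms $x,y$ with $\alpha\beta=i\del\delbar x$ and $\beta\gamma=i\del\delbar y$. The $ABC$-Massey product $\langle[\alpha],[\beta],[\gamma]\rangle_{ABC}$ is the coset of $[\alpha y-x\gamma]\in H_A(X)$ modulo the \emph{indeterminacy} $[\alpha]H_A(X)+H_A(X)[\gamma]$. It is \emph{nontrivial} if it does not contain $0$.
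\end{definition}

The coset depends only on the three Bott-Chern classes. To prove that it is nontrivial, it suffices to find a linear functional which vanishes on the indeterminacy but not on $[\alpha y-x\gamma]$.

\section{Riemann surfaces}

The following is the argument of \cite[Section 3]{PSZ}, with its first step slightly shortened. It is not used in the next section.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The space of real harmonic $1$-forms on the surface $\Sigma$ has dimension at least four. It therefore contains linearly independent forms $\alpha_1,\alpha_2$ with $\int_\Sigma\alpha_1\alpha_2=0$. Write $\alpha_k=\omega_k+\bar\omega_k$ with $\omega_k$ holomorphic, and let $f=\omega_1/\omega_2$. Away from the zeros of $\omega_2$ we have $\alpha_1\alpha_2=(f-\bar f)\,\omega_2\bar\omega_2$. If this vanished identically, $f$ would be a real constant by the open mapping theorem, contradicting independence. Hence $\alpha_1\alpha_2=i\del\delbar u$ for a nonconstant real function $u$.

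Since $\alpha_1\alpha_1=0$, the product $\langle[\alpha_1],[\alpha_1],[\alpha_2]\rangle_{ABC}$ contains $[u\alpha_1]$. In degree one its indeterminacy is spanned by $[\alpha_1]$ and $[\alpha_2]$. The functional $[\eta]\mapsto\int_\Sigma\eta\alpha_2$ vanishes on both, whereas
\[
\int_\Sigma u\alpha_1\alpha_2=\int_\Sigma u\,i\del\delbar u=-\int_\Sigma i\,\del u\,\delbar u<0.\qedhere
\]
\end{proof}

\section{A simply-connected example}

We recall the construction of \cite{PSZ}. Take four distinct points $P,Q,S_1,S_2$ on a line $C\subset\CP^3$ and a point $R\notin C$, and let $L_i$ be the line $RS_i$. Blow up $P$, $Q$ and $R$, then the strict transform of $C$, and then the strict transforms of $L_1$ and $L_2$, which by now are disjoint. The result is a simply connected projective threefold $X$. Write $E_P,E_Q,E_R,E_C,E_{L_1},E_{L_2}\subset X$ for the strict transforms of the exceptional divisors. They are also the total transforms, because no centre is contained in an earlier exceptional divisor. Put
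\[
D_1=E_{L_1}+E_{L_2}+E_R,\qquad D_2=E_P-E_Q,\qquad D_3=E_C-E_R.
\]
For $i=1,2$ let $H_i$ be any plane containing $L_i$ but not $C$, and let $A_i\subset X$ be its strict transform. We identify $C$ with $\C\cup\{\infty\}$ so that $P=0$ and $Q=\infty$. The cross ratio of the four points is then $\chi(P,Q,S_1,S_2)=S_1/S_2$.

\begin{thm}[\cite{PSZ}]\label{thm:main}
The product $\mathfrak m=\langle[D_1],[D_2],[D_3]\rangle_{ABC}$ is defined, integration over $A_1-A_2$ vanishes on its indeterminacy, and
\[
\int_{A_1-A_2}\mathfrak m=\frac1\pi\log|\chi(P,Q,S_1,S_2)|.
\]
\end{thm}

Taking $S_1=2$ and $S_2=1$ gives Theorem \ref{thm:CP3}.

We first introduce the projection. Since $H_i\cap C=\{S_i\}$, the planes $H_1$ and $H_2$ meet in a line $M$ which passes through $R$ and misses $C$. Let
\[
g\colon\CP^3\dashrightarrow C=\C\cup\{\infty\}
\]
be the projection from $M$. This rational function has the constant value $S_i$ on $H_i\setminus M$. Its divisor is $H_P-H_Q$, where $H_P$ and $H_Q$ are the planes joining $M$ to $P$ and to $Q$. Let $A_P,A_Q\subset X$ be their strict transforms. The only centres contained in $H_P$ are $P$ and $R$, so $H_P$ pulls back to $A_P+E_P+E_R$, and similarly for $Q$. Thus, on $X$,
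\begin{equation}\label{eq:div}
\divi(g)=D_2+A_P-A_Q,\qquad\text{and}\qquad E_C\cap(A_P\cup A_Q)=\emptyset.
\end{equation}
The second statement holds because, by (B3), blowing up $P$ and $Q$ separates $H_P$ and $H_Q$ from $C$.

\begin{lem}\label{lem:value}
The product $\mathfrak m$ is defined and contains a class $\mu$ such that
\[
\int_{A_i}\mu=\frac{\log|S_i|}{\pi}\,(D_1\cdot E_C\cdot A_i),\qquad i=1,2.
\]
\end{lem}

\begin{proof}
The divisor $D_2$ lies over $\{P,Q\}$, while $D_1$ and $E_R$ lie over $L_1\cup L_2$. So there are disjoint open sets $V\supset|D_2|$ and $W\supset|D_1|\cup E_R$. By \eqref{eq:div}, the open set $U=X\setminus(A_P\cup A_Q)$ contains $E_C$. As in Section \ref{sec:chern}, choose Chern forms
\begin{itemize}
\item $\beta$ for $D_2$, localized in $V$,
\item $\alpha$ for $D_1$ and $\rho$ for $E_R$, both localized in $W$,
\item $\varepsilon$ for $E_C$, localized in $U$.
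\end{itemize}
Then $\alpha\beta=\beta\rho=0$, and $\gamma=\varepsilon-\rho$ represents $[D_3]$.

Let $s$ and $\|\cdot\|$ be the section and the metric of $\Oh(D_2)$ used to define $\beta$. By \eqref{eq:div}, the section $s/g$ is holomorphic and nowhere zero on $U$. Hence
\[
\varphi=-\tfrac1\pi\log\|s/g\|
\]
is a smooth function on $U$, and $i\del\delbar\varphi=\beta$ there by \eqref{eq:chern}. The form $\varphi\varepsilon$ extends by zero to a smooth form on $X$, and
\[
i\del\delbar(\varphi\varepsilon)=\beta\varepsilon=\beta\gamma.
\]
So $(\alpha,\beta,\gamma,0,\varphi\varepsilon)$ is a defining system, and $\mu=[\varphi\alpha\varepsilon]$ belongs to $\mathfrak m$.

The support of $\alpha\varepsilon$ lies in $W\cap U$. On this set $\|s\|=1$ and $g$ is holomorphic without zeros, so $\varphi=\frac1\pi\log|g|$. As $g=S_i$ on $A_i\cap W\cap U$, we obtain
\[
\int_{A_i}\varphi\alpha\varepsilon=\frac{\log|S_i|}{\pi}\int_{A_i}\alpha\varepsilon=\frac{\log|S_i|}{\pi}\,(D_1\cdot E_C\cdot A_i).\qedhere
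\]
\end{proof}

It remains to restrict the divisors to $A_i$.

\begin{lem}\label{lem:intersections}
We have $D_1\cdot E_C\cdot A_i=1$, and the classes $[D_1][A_i]$ and $[D_3][A_i]$ in $H^4(X)$ do not depend on $i$.
\end{lem}

\begin{proof}
The plane $H_i$ misses $P$ and $Q$, contains $R$ and $L_i$, and meets $C$ transversally in $S_i$. It meets the other line $L_j$ transversally in $R$, so blowing up $R$ separates the two by (B3). By (B1) and (B2), the surface $A_i$ is therefore $H_i$ blown up in $S_i$ and $R$. Let $h$ be the class of a line, and let $e$ and $e'$ be the classes of the exceptional curves over $S_i$ and $R$. Then $E_C$, $E_R$, $E_{L_i}$, $E_{L_j}$ restrict to $e$, $e'$, $h-e-e'$, $0$, respectively. Hence
\[
D_1|_{A_i}=h-e,\qquad D_3|_{A_i}=e-e'=(h-e')-(h-e).
\]
In particular, $D_1\cdot E_C\cdot A_i=(h-e)\cdot e=1$.

For the second assertion it suffices to show that the images of $h-e'$ and $h-e$ in $H_2(X)$ do not depend on $i$. The class $h-e'$ is represented by the strict transform of $M$, which is the same curve in $X$ for both values of $i$. The class $h-e$ is represented by the strict transform of the line $OS_i$, where $O$ is a fixed point of $M\setminus\{R\}$. Both $OS_1$ and $OS_2$ lie in the plane $\Pi$ spanned by $O$ and $C$.

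Since $M$ misses $C$, it meets $\Pi$ only in $O$. So $R\notin\Pi$, and each $L_i$ meets $\Pi$ transversally in $S_i$. By (B3), blowing up $C$ separates $L_1$ and $L_2$ from $\Pi$. By (B1) and (B2), the strict transform of $\Pi$ in $X$ is thus $\Pi$ blown up in $P$ and $Q$. The lines $OS_1$ and $OS_2$ avoid these two points, so their strict transforms are homologous in this surface, and hence in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The product is defined by Lemma \ref{lem:value}. By Lemma \ref{lem:intersections}, the class $[A_1-A_2]$ annihilates $[D_1]$ and $[D_3]$. Integration over $A_1-A_2$ therefore vanishes on the indeterminacy $[D_1]H(X)+H(X)[D_3]$. Combining the two lemmas,
\[
\int_{A_1-A_2}\mathfrak m=\int_{A_1}\mu-\int_{A_2}\mu=\frac{\log|S_1|-\log|S_2|}{\pi}=\frac1\pi\log|\chi(P,Q,S_1,S_2)|.\qedhere
\]
\end{proof}

\begin{rem}
The point $R$ can be dispensed with. Let $L_1,L_2$ be \emph{skew} lines with $L_i\cap C=\{S_i\}$, and blow up $P$ and $Q$, then $C$, then $L_1$ and $L_2$. Let $G$ be the preimage of a general plane, and put
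\[
D_1=E_{L_1}+E_{L_2}-G,\qquad D_2=E_P-E_Q,\qquad D_3=E_C-G.
\]
Define $H_i$, $A_i$, $M$ and $g$ as before. Then \eqref{eq:div} still holds. Since $G$ is disjoint from $|D_2|$, the proof of Lemma \ref{lem:value} applies with $G$ in place of $E_R$.

The surface $A_i$ is now $H_i$ blown up in $S_i$ and in the point $L_j\cap H_i$ of $M$, where $j\neq i$. Call the exceptional classes $e$ and $e'$. The divisors $G$, $E_C$, $E_{L_i}$, $E_{L_j}$ restrict to $h$, $e$, $h-e$, $e'$, so
\[
D_1|_{A_i}=(h-e)-(h-e'),\qquad D_3|_{A_i}=-(h-e),\qquad D_1\cdot E_C\cdot A_i=1.
\]
Choose $O\in M\setminus(L_1\cup L_2)$. The plane spanned by $O$ and $C$ meets $M$ only in $O$, so it contains neither $L_1$ nor $L_2$. The proof of Lemma \ref{lem:intersections} then shows again that the images of $h-e'$ and $h-e$ do not depend on $i$. Hence Theorem \ref{thm:main} also holds for this threefold, which is obtained by five blow-ups.
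\end{rem}

\end{document}
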